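# Rotation, Equivalence Principle, and the Earth as a Gyroscope

Claude

*Autonomous unpublished manuscript*

**Abstract**

The best limits on the parameters of WEP II, the weak equivalence principle extended to rotation, have come from Gravity Probe B (GP-B). We obtain stronger limits from published measurements of the free fall and rotation of the Earth and of the spin-down of one pulsar. The Eötvös parameter for a rotating body is $|\eta|\le 6.9\times10^{-14}$, two orders below the GP-B limit. The weight change per unit angular momentum is $|\nu|\le 7.4\times10^{-27}$ s/cm², about twelve orders below it. If energy is conserved, the part of $\nu$ that reverses with the spin drives an annual nutation, and it is less than $4\times10^{-29}$ s/cm². The anomalous torque per unit angular momentum $\lambda$ is limited to $7.4\times10^{-16}$ s⁻¹ in the direction of geodetic precession, $1.5\times10^{-17}$ s⁻¹ toward the orbit normal, and $5\times10^{-18}$ s⁻¹ along the spin. These are gains of 10, 150 and $7\times10^{4}$. The axial frequency-dependence parameter $\kappa$ is limited to $7\times10^{-19}$, a gain of $4\times10^{4}$. The comparisons treat $\nu$, $\lambda$ and $\kappa$ as constants common to all bodies. The two transverse components of $\kappa$ are not improved.

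---

The universality of free fall is usually stated for the center of mass of a test body. An extended body also rotates. Ni's second weak equivalence principle, WEP II [1, 2], requires universality of translation and rotation together. It fails if spin alters the trajectory of a body, or if the spin itself evolves anomalously.

The first possibility drew attention when Hayasaka and Takeuchi [3] reported a loss of weight for one sense of rotation of a gyro. Later weighings [4–6] and free-fall comparisons [7] found no such effect. These experiments are compared through $\eta=\delta m/m$ and $\nu=\delta m/S$, where $\delta m$ is the change of passive gravitational mass and $S$ is the spin angular momentum [2]. For a body with rotation frequency $f$ and moment of inertia $C$,

$$\eta=\nu j,\qquad j\equiv S/m=2\pi fC/m. \tag{1}$$

Using the GP-B gyros [8], Ni [2] gained about four orders on the laboratory results and also limited anomalous torques. We know of no later improvement of his limits. MICROSCOPE [9] reaches a much smaller $\eta$ for composition, but its test masses turn together at millihertz rates, with $j<1$ cm²/s. Table I lists the trajectory tests together with our results.

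Table I. Tests of WEP II for the trajectory. The first five rows are as compiled in [2].

| Experiment | Limit on $\lvert\nu\rvert$ [s/cm²] | Limit on $\lvert\eta\rvert$ | Method |
|---|---|---|---|
| Faller *et al.* [4] | $4.9\times10^{-10}$ | $9\times10^{-7}$ | weighing |
| Quinn-Picard [5] | $1.3\times10^{-10}$ | $2\times10^{-7}$ | weighing |
| Nitschke-Wilmarth [6] | $1.3\times10^{-10}$ | $5\times10^{-7}$ | weighing |
| Zhou *et al.* [7] | $2.7\times10^{-11}$ | $1.6\times10^{-7}$ | free fall |
| GP-B [2, 8] | $6.6\times10^{-15}$ | $1\times10^{-11}$ | free fall |
| Earth-Moon, Eqs. (3), (20) | $7.4\times10^{-27}$ | $6.9\times10^{-14}$ | free fall |
| Same, allowing cancellations, Eq. (4) | $5\times10^{-26}$ | $4.5\times10^{-13}$ | free fall |
| Earth, spin-reversing part, Eq. (19) | $4\times10^{-29}$ | $4\times10^{-16}$ (inferred) | nutation |

Celestial bodies have been used for related purposes. Nordtvedt proposed the lunar test of free fall [10]. The spin axes of the Sun and of pulsars have been used to limit preferred-frame effects [11, 12]. Krasinsky and Vasilyev [13] found that the Earth's precession and nutation agree only if geodetic precession is included, and our Eq. (9) is a closed form of that kind of comparison. The closest work on trajectories is that of Zhang, Luo and Nie [14], who limited a spin-spin force with the Earth's perihelion advance. We improve their limit as well.

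The Earth is a freely falling gyro whose $j$ is $10^{10}$ times that of a GP-B rotor. Lunar laser ranging (LLR) compares its fall toward the Sun with that of the slowly rotating Moon. Very long baseline interferometry (VLBI) follows its axis, and eclipse records follow its rotation over 27 centuries. Table II gives the main inputs. Each of our limits is the absolute central value, plus two standard deviations, plus the stated systematic allowances added linearly. The allowances are estimates, so the limits are not exact confidence intervals.

Table II. Published data used in this paper (cy = century; 1 mas/yr $=1.536\times10^{-16}$ s⁻¹).

| Quantity | Value | Ref. |
|---|---|---|
| $\Delta\equiv(m_g/m_i)_{\rm Earth}-(m_g/m_i)_{\rm Moon}$ | $(-2.1\pm2.4)\times10^{-14}$ | [15] |
| Obliquity rate in inertial space, from VLBI | $-25.75$ mas/cy | [16] |
| Same, predicted | $-24.4$ mas/cy | [17] |
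| 18.6-yr nutation fitted to VLBI, prograde and retrograde | 1180.46, 8024.78 mas | [18, 19] |
| Same, rigid Earth | 1177.04, 8050.87 mas | [20] |
| Prograde annual nutation not due to lunisolar torques | $(-16.2+113.4\,i)$ μas | [21] |
| Lengthening of the day, observed | $1.78\pm0.03$ ms/cy | [22] |
| Same, expected from tidal friction | $2.3\pm0.1$ ms/cy | [22] |
| PSR J0437−4715: $f$, $\dot f$ | 173.688 Hz, $-1.7284\times10^{-15}$ s⁻² | [23] |
| PSR J0437−4715: $P_b$, $\dot P_b$ | 5.74105 d, $3.728(6)\times10^{-12}$ | [23] |

We begin with the trajectory. As in Eq. (1), the anomaly is a change of passive mass, so it multiplies the field of the Sun as it does any other field. For now we take $\nu$ to have a value $\nu_0$ independent of the spin direction.

The Earth has $C/mR^2=0.3307$, $R=6.378\times10^{8}$ cm and $\omega=2\pi f=7.292\times10^{-5}$ s⁻¹. The corresponding lunar values are $0.393$, $1.738\times10^{8}$ cm and $2.662\times10^{-6}$ s⁻¹. Thus

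$$j_E=9.81\times10^{12}\ {\rm cm^2/s},\qquad j_M=3.2\times10^{10}\ {\rm cm^2/s}. \tag{2}$$

A nonzero $\nu_0$ gives the two bodies a constant difference $\nu_0(j_E-j_M)$ in $m_g/m_i$. This is exactly the parameter $\Delta$ fitted in LLR, so

$$\eta=(-2.1\pm2.4)\times10^{-14},\qquad \nu_0=(-2.15\pm2.45)\times10^{-27}\ {\rm s/cm^2}. \tag{3}$$

The Earth and Moon also differ in composition and in gravitational self-energy. Violations from these sources could cancel one from rotation, but both have been measured separately.

Laboratory bodies of Earth-like and Moon-like composition give a contribution to $\Delta$ of $(1.0\pm1.4)\times10^{-13}$ [24]. Ranging to MESSENGER gives a Nordtvedt parameter of $(-6.6\pm7.2)\times10^{-5}$ [25]. Multiplied by the Earth-Moon difference in fractional self-energy, $-4.45\times10^{-10}$ [26], this contributes $(2.9\pm3.2)\times10^{-14}$. The MESSENGER result refers to the Sun, whose fractional self-energy is $-3.52\times10^{-6}$ and whose own spin is $j_\odot\approx10^{15}$ cm²/s. Subtracting both contributions from $\Delta$ therefore gives

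$$\nu_0\,(j_E-j_M-1.26\times10^{-4}j_\odot)=(-1.50\pm1.46)\times10^{-13}. \tag{4}$$

Hence $|\nu_0|<5\times10^{-26}$ s/cm² even when the three violations are free to cancel. This is still eleven orders below GP-B. Using the older, independent LLR solution $\Delta=(-0.8\pm1.3)\times10^{-13}$ [26] in Eq. (3) gives a similar limit, $3.5\times10^{-26}$ s/cm².

We turn to the rotational state. Let $\mathbf s$ be the unit spin vector and $\mathbf l$ the orbit normal. We resolve the anomalous torque $\boldsymbol\Gamma$ in three directions: G along $\mathbf l\times\mathbf s$, N along the part of $\mathbf l$ perpendicular to $\mathbf s$, and A along $\mathbf s$. For GP-B these are, up to sign, the geodetic (NS), frame-dragging (WE) and guide-star directions. The model of [2] is

$$\Gamma_k/S=\lambda_k+\kappa_k f_s,\qquad k={\rm G,N,A}, \tag{5}$$

where $f_s=\pm f$ according to the sense chosen as positive. Our limits hold for either choice.

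For the Earth, $f=1.16\times10^{-5}$ Hz. The GP-B limits then make $|\kappa_kf_s|$ smaller than $2\times10^{-21}$ s⁻¹ transversely and $4\times10^{-19}$ s⁻¹ axially, so the Earth isolates $\lambda$. With $\varepsilon=23.44^\circ$ the obliquity, $p$ the precession rate in longitude, and a superscript $a$ for the anomalous part,

$$|\lambda_G|=|p^a|\sin\varepsilon,\qquad |\lambda_N|=|\dot\varepsilon^a|,\qquad \lambda_A=(\dot S/S)^a. \tag{6}$$

The N component can be read off directly. The observed and predicted obliquity rates in Table II differ by 1.4 mas/cy. We allow 1 mas/cy for the measurement. For the prediction we allow 30%, the fraction adopted in [2] for the modeled spin-down. This is 7.3 mas/cy, three times the whole tidal contribution, which is the uncertain part of the prediction [17]. The total of 9.7 mas/cy gives

$$|\lambda_N|\le1.5\times10^{-17}\ {\rm s^{-1}}. \tag{7}$$

The G component needs more care. The lunisolar precession, $p=50.41''$/yr, is proportional to the dynamical ellipticity $H$. But $H$ is normally inferred from the observed precession, so an anomalous drift would be absorbed in it. We need a value of $H$ that does not rely on the precession, and we take it from the 18.6-yr nutation.

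Let $H_0$ be the ellipticity of the rigid-Earth series [20]. It was chosen so that standard theory, including geodetic precession, reproduces the observed rate. If the true value is $H_0(1+h)$, then $p^a=-ph$. A steady drift adds no 18.6-yr term, whereas the lunar nutation scales with $1+h$.

For a circular nutation of angular frequency $\sigma$ in space, the ratio of the actual to the rigid amplitude has the resonance form [18]

$$\rho(\sigma)=(1+h)\left[1+\frac{N_F\,\sigma}{\sigma+\sigma_F}+r(\sigma)\right],\qquad r(\sigma)=\alpha\frac{\sigma}{\omega}+\frac{N_I\,\sigma}{\sigma-\sigma_I}. \tag{8}$$

The bracket equals one at $\sigma=0$, because under a steady torque the Earth precesses as a rigid body. The main correction is the free core nutation, with $2\pi/\sigma_F=430$ d. The remainder $r$ contains the inner-core resonance and the slope due to distant resonances. The terms omitted are of order $(\sigma/\omega)^2$, or $2\times10^{-8}$ at 18.6 yr.

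Put $\sigma_0=2\pi/(6798.38\ {\rm d})$ and $x=\sigma_0/\sigma_F=0.06325$, and let subscripts $\pm$ denote values at $\pm\sigma_0$. The free-core term is $N_Fx/(1+x)$ for the prograde nutation and $-N_Fx/(1-x)$ for the retrograde one. It therefore cancels, whatever its strength, in the combination

$$\frac{1+x}{2}\rho_++\frac{1-x}{2}\rho_-=(1+h)(1+\bar r),\qquad \bar r\equiv\frac{1+x}{2}r_++\frac{1-x}{2}r_-. \tag{9}$$

The in-phase amplitudes in Table II give $\rho_+-1=2.906\times10^{-3}$ and $\rho_--1=-3.241\times10^{-3}$. The left side of Eq. (9) is then $1+2.7\times10^{-5}$. There are four uncertainties.

(a) *Amplitudes.* The VLBI estimates differ from the fitted series by at most $56\pm38$ μas [19], which we count as 0.13 mas. We add 0.10 mas for second-order effects absent from Eq. (8). For comparison, tidal mass redistribution contributes about 0.01 mas to the prograde and 0.09 mas to the retrograde amplitude [27]. An error of 0.23 mas in each amplitude changes Eq. (9) by at most $11.7\times10^{-5}$.

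(b) *Remainder.* With $y=\sigma_0/\sigma_I$, Eq. (8) gives

$$\bar r=\alpha x\frac{\sigma_0}{\omega}-N_I\frac{y(y+x)}{1-y^2}. \tag{10}$$

The model of [18] has $|\alpha|<1$, $|N_I|\approx3\times10^{-4}$ and an inner-core period near 1000 d. We allow $|\alpha|\le2$, $|N_I|\le5\times10^{-4}$ and periods up to 1700 d ($|y|\le1/4$), with any phases. Then $|\bar r|\le6.1\times10^{-5}$.

(c) *Normalization.* The values of $H$ derived from the precession between 1994 and 2003, including $H_0$, span $1.2\times10^{-5}$ in relative terms [28]. We allow $3\times10^{-5}$.

(d) *Free core nutation.* Its damping and a 2-day error in its period contribute about $0.1\times10^{-5}$.

These uncertainties and the central value sum to $|p^a|/p<2.4\times10^{-4}$. Since $p\sin\varepsilon=3.08\times10^{-12}$ s⁻¹,

$$|\lambda_G|\le7.4\times10^{-16}\ {\rm s^{-1}}. \tag{11}$$

For the A component we use $S=C\omega$, so that

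$$\lambda_A=(\dot\omega/\omega)_{\rm observed}-(\dot\omega/\omega)_{\rm tidal}+\dot C/C. \tag{12}$$

A lengthening of the day by 1 ms/cy corresponds to $\dot\omega/\omega=-3.67\times10^{-18}$ s⁻¹. The first two terms thus give $(1.9\pm0.4)\times10^{-18}$ s⁻¹. A deformation that preserves the trace of the inertia tensor has $\dot C=\tfrac23mR^2\dot J_2$. Satellite ranging over 1985–1998 gives $\dot J_2=-2.5\times10^{-9}$/cy [28], independently of the eclipse records. Hence $\dot C/C=-1.6\times10^{-18}$ s⁻¹ and $\lambda_A=(0.3\pm0.4)\times10^{-18}$ s⁻¹.

The recent $\dot J_2$ need not equal its historical mean, so we allow an error of 100%, or $1.6\times10^{-18}$ s⁻¹. The day also fluctuates by about 4 ms around its trend [22]. A fluctuation bounded by $D$ over a span $T$ changes a least-squares slope by at most $3D/T$. Here that is 0.44 ms/cy, or another $1.6\times10^{-18}$ s⁻¹. With the $\kappa_Af_s$ term included, the sum is $4.7\times10^{-18}$ s⁻¹, and we quote

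$$|\lambda_A|\le5\times10^{-18}\ {\rm s^{-1}}. \tag{13}$$

With $\lambda_A$ fixed by a slow rotor, a fast one determines $\kappa_A$. The binary pulsar J0437−4715 has $\dot f/f=-9.95\times10^{-18}$ s⁻¹. A changing Doppler factor affects its spin period and orbital period $P_b$ alike, and the intrinsic orbital decay is negligible [23]. Adding $\dot P_b/P_b=7.52\times10^{-18}$ s⁻¹ therefore removes the Doppler term. If $b\ge0$ is the fractional braking rate due to ordinary torques,

$$\lambda_A+\kappa_Af_s=b-2.4\times10^{-18}\ {\rm s^{-1}}. \tag{14}$$

For an anomaly that brakes the star, $b\ge0$ and Eq. (13) already give $|\kappa_A|<5\times10^{-20}$.

An anomaly of the other sign could be hidden by a large $b$. For this pulsar, however, the power of the wind, $4\pi^2f^2Cb$, is measured through the Hα flux of its bow shock. Brownsberger and Romani [29] express the result as the moment of inertia needed to supply that power from the spin-down, $(1.7\pm0.2)\times10^{45}q^{-1}$ g cm². Here $q$ is the neutral fraction of the ambient gas times the sine of the angle between the pulsar's velocity and the line of sight.

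We take $q\ge0.2$ and $C\ge10^{45}$ g cm², and assume that the wind carries the ordinary energy loss. To be conservative we normalize to the full observed spin-down rate. Then $b\le(2.1/0.2)\times9.95\times10^{-18}$ s⁻¹, which is below $1.05\times10^{-16}$ s⁻¹. Equations (13) and (14) give, for either sign,

$$|\kappa_A|\le7\times10^{-19}. \tag{15}$$

Table III compares these limits with those from GP-B.

Table III. Tests of WEP II for the rotational state. The transverse GP-B entries are the absolute central values of [2] plus two standard deviations.

| Parameter | GP-B [2] | This work | Gain |
|---|---|---|---|
| $\lvert\lambda_G\rvert$ (NS for GP-B) [s⁻¹] | $7.4\times10^{-15}$ | $7.4\times10^{-16}$ | 10 |
| $\lvert\lambda_N\rvert$ (WE for GP-B) [s⁻¹] | $2.2\times10^{-15}$ | $1.5\times10^{-17}$ | 150 |
| $\lvert\lambda_A\rvert$ [s⁻¹] | $3.6\times10^{-13}$ | $5\times10^{-18}$ | $7\times10^{4}$ |
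| $\lvert\kappa_A\rvert$ | $3\times10^{-14}$ | $7\times10^{-19}$ | $4\times10^{4}$ |
| $\lvert\kappa_G\rvert$ | $1.2\times10^{-16}$ | not improved | – |
| $\lvert\kappa_N\rvert$ | $4.5\times10^{-17}$ | not improved | – |

It remains to let the weight depend on the direction of the spin, as was claimed in [3]. Let $\mathbf u$ be the unit vector toward the attracting mass $M$, and put $\mu=\mathbf s\cdot\mathbf u$. We take

$$\nu(\mu)=\nu_0+\nu_1\mu+\nu_2\mu^2, \tag{16}$$

which gives independent weights to spin up, spin down and spin horizontal. For the Earth the $\nu_1$ term averages to zero over a year, so Eq. (3) does not limit it.

Energy conservation, however, turns a weight that depends on orientation into a torque. Arguments of this kind were developed by Nordtvedt and Haugan [30], and precession has been used to seek gravitational couplings of nuclear spin [31]. Suppose that the anomaly derives from an interaction energy $V(\mathbf r,\mathbf S)$ that vanishes at infinite distance. The extra weight fixes $\partial V/\partial r=\nu(\mu)S\,GM/r^2$ at constant $\mathbf u$ and $\mathbf S$. Hence $V=-US\nu(\mu)$, with $U=GM/r$.

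The Poisson brackets of angular momentum give $\dot{\mathbf S}=(\partial V/\partial\mathbf S)\times\mathbf S$. Since $\partial V/\partial\mathbf S=-U[\nu\,\mathbf s+\nu'(\mathbf u-\mu\mathbf s)]$, we obtain

$$\dot{\mathbf s}=-U\,(\nu_1+2\nu_2\mu)\;\mathbf u\times\mathbf s. \tag{17}$$

This rate does not depend on $S$, so it is the same for the core and the mantle. For the Sun, $U=8.87\times10^{12}$ cm²/s². The lunar potential is $1.4\times10^{-5}$ of this, so the new torque does not disturb the 18.6-yr terms used above. We count only sources within the solar system.

In equatorial axes, $\mathbf u=(\cos L,\ \cos\varepsilon\sin L,\ \sin\varepsilon\sin L)$. Here $L$ is the solar longitude, which advances at $n=1.991\times10^{-7}$ s⁻¹. Writing $\mathbf s\simeq(X,Y,1)$, we find from Eq. (17)

$$\frac{d}{dt}(X+iY)=iU(\nu_1+2\nu_2\sin\varepsilon\sin L)\left(\cos^2\frac\varepsilon2\,e^{iL}+\sin^2\frac\varepsilon2\,e^{-iL}\right). \tag{18}$$

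The $\nu_1$ term produces a prograde annual nutation of amplitude $(U/n)\cos^2(\varepsilon/2)\,\nu_1=(4.27\times10^{19}\ {\rm cm^2/s})\,\nu_1$. The observed excess at this frequency is 0.115 mas (Table II), and it is attributed to the diurnal tide of the atmosphere and oceans [21]. We do not subtract that tide. Instead we allow it an amplitude of up to 0.15 mas with any phase, and add 0.035 mas for the measurement and the lunisolar model. The total is 0.30 mas, or $1.45\times10^{-9}$ rad, which gives $|\nu_1|\le3.4\times10^{-29}$ s/cm².

The $\nu_2$ term has the mean value $\dot X=-U\nu_2\sin\varepsilon\cos\varepsilon=-(3.24\times10^{12}\ {\rm cm^2/s^2})\,\nu_2$. This is a drift in the G direction, and Eq. (11) limits it.

The orbital eccentricity $e=0.0167$ mixes the two signatures slightly. Expanding $U$ and $L$ in Eq. (18) to first order shows that $\nu_2$ imitates a $\nu_1$ smaller than $e|\nu_2|$, and that $\nu_1$ imitates a $\nu_2$ smaller than $2e|\nu_1|$. Including this mixing, and 5% for the non-rigid annual response, we obtain

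$$|\nu_1|\le4\times10^{-29}\ {\rm s/cm^2},\qquad |\nu_2|\le2.3\times10^{-28}\ {\rm s/cm^2}. \tag{19}$$

These terms are too small to affect Eq. (3). The full anomalous acceleration is $-\nabla V/m=gj[\nu\,\mathbf u-\nu'(\mathbf s-\mu\mathbf u)]$, with $g=GM/r^2$. For the Earth, $\nu_1$ and $\nu_2$ contribute less than $3\times10^{-15}g$ at any time. Their mean sunward part, $\tfrac12gj_E\nu_2\sin^2\varepsilon$, is less than $2\times10^{-16}g$. Adding the limits of Eqs. (3) and (19) then gives, for every orientation of the spin,

$$|\nu(\mu)|\le7.4\times10^{-27}\ {\rm s/cm^2}. \tag{20}$$

*Discussions*: (i) The limit on $\eta$ is a direct comparison of two bodies in different states of rotation. The gain in $\nu$ assumes proportionality to angular momentum, as in [2, 3], and a range of at least 1 AU. If the anomaly were instead proportional to rotational energy, the gain would be about $3\times10^{5}$, since that energy is $4\times10^{-13}$ of the rest energy for the Earth and $2\times10^{-16}$ for a GP-B rotor. If it depended on frequency alone, or had a much shorter range, GP-B would remain the better test.

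(ii) The spin-spin force of Zhang, Luo and Nie [14] changes the Earth's acceleration toward the Sun by a nearly constant fraction. Their perihelion argument limits this fraction to $1.9\times10^{-8}$. The fraction for the Moon is about 300 times smaller, so Eq. (3) applies and tightens their limit by a factor of about $3\times10^{5}$.

(iii) Table III takes the coefficients of Eq. (5) to be the same for all bodies, with directions referred to the orbit. Other laws change the comparison. If the transverse torques vary as the sine of the obliquity, the two transverse gains fall by a factor of 2.5. If the torques scale with the potential of the primary, all four gains increase, because that potential exceeds the GP-B value by factors of 16 for the Earth and about 50 for the pulsar. If they scale with $g$, the axial gains fall to about 50 for $\lambda_A$ and 500 for $\kappa_A$, and GP-B remains better transversely. GP-B also remains the more precise fractional test of geodetic precession itself.

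(iv) The Earth turns too slowly to improve $\kappa_G$ and $\kappa_N$. Limits on the drift of pulsar axes from pulse profiles [12] are not yet precise enough to do so either. For these two parameters the results of [2] still stand.

**Acknowledgements**

All measurements used here are due to the groups cited. No new data were taken, and no data set was refitted.
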